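\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hscale=0.70,vscale=0.78,centering]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
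\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Depth and intermediate cohomology of Weil divisors]
{Depth and intermediate cohomology of Weil divisors on log terminal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every reflexive sheaf of rank one on a klt singularity has depth at least the log canonical threshold of the maximal ideal, and that on a klt Fano variety of index $r$ no such sheaf has cohomology in degrees $0<i<r-1$. The sheaves need not be $\QQ$-Cartier, no positivity is assumed, and both bounds are sharp.
\end{abstract}

\maketitle

\section{Introduction}

The depth of the sheaf $\cO_X(D)$ attached to a Weil divisor governs its behavior under duality and under restriction to the fibers of a family. On log terminal varieties, the basic result is the following one, see \cite[Corollary~5.25]{KM98}.

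\begin{theorem}\label{t:CM}
If $(X,\Delta)$ is a klt pair and $D$ is a $\QQ$-Cartier Weil divisor on $X$, then $\cO_X(D)$ is Cohen--Macaulay.
\end{theorem}

The case $D=0$ goes back to Elkik's theorem on the rationality of canonical singularities \cite{Elk81}. Alexeev found depth bounds for the structure sheaves of log canonical pairs \cite{Ale08}. Koll\'ar unified these results in a local form of Kawamata--Viehweg vanishing, which applies when $-D$ is locally $\QQ$-linearly equivalent to a part of the boundary \cite{Kol11}. Patakfalvi and Schwede obtained analogues in positive characteristic \cite{PS14}.

All of these theorems restrict the class of $D$, and some restriction is necessary. There are isolated Gorenstein terminal singularities of arbitrarily large dimension carrying divisorial sheaves of depth $2$, the least value that reflexivity allows (Example~\ref{eg:two}). Arbitrary classes have been studied on toric singularities by Bruns and Gubeladze \cite{BG03}. We are not aware of an earlier lower bound, beyond the trivial one, that holds for all Weil divisors on all klt singularities.

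Our first result gives such a bound.

\begin{theorem}\label{t:local}
Let $(X,\Delta)$ be a klt pair and $\fa\subset\cO_X$ a nonzero ideal. For every Weil divisor $D$ on $X$ and every point $x$ in the zero locus of $\fa$, we have
\[
\depth\cO_X(D)_x\ \ge\ \lct(X,\Delta;\fa).
\]
In particular, the depth at a closed point $x$ is at least $\lct(X,\Delta;\fm_x)$.
\end{theorem}

An inequality of the same shape, between the depth of a graded $F$-pure ring and its $F$-pure threshold, appears in \cite{DSNB18}. On a klt variety the structure sheaf is Cohen--Macaulay, and the content of Theorem~\ref{t:local} lies in the divisors that are not $\QQ$-Cartier.

The proof has two steps. We first identify the least depth of a divisorial sheaf at $x$ with the least codimension of a fiber over $x$ of a small modification of $X$. We then bound this codimension using the colengths of a sequence of multiplier ideals, which local vanishing forces to be the values of a polynomial.

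One would like to replace the threshold with the minimal log discrepancy, which is at least as large. We do not achieve this in general. We show that the stronger statement is equivalent to Shokurov's conjectural upper bound for minimal log discrepancies of klt pairs, and that it holds when the minimal log discrepancy is at most $4$ (Remark~\ref{r:mld}).

The method does apply to thresholds more general than those of ideals, and this has a global consequence. The usual vanishing theorems on a Fano variety concern divisors that are positive or negative in some sense. In a range of degrees determined by the index, no hypothesis on the divisor is needed.

\begin{theorem}\label{t:global}
Let $(X,\Delta)$ be a projective klt pair, $H$ an ample Cartier divisor, and $r$ a positive integer such that $-(K_X+\Delta)-(r-1)H$ is nef and big. Then
\[
H^i(X,\cO_X(D))=0\qquad\text{for }\ 0<i<r-1
\]
and every Weil divisor $D$ on $X$. In particular, this holds if $X$ is a klt Fano variety with $-K_X\sim_\QQ rH$.
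\end{theorem}

Here $X$ need not be $\QQ$-factorial, and $H$ is not assumed to have any sections. The closest classical results are the lower bounds, in terms of the index, for the dimensions of fibers of extremal contractions \cite{Fuj87,Wis91}. They concern contractions of $X$ itself, whereas the cohomology of an arbitrary divisor also reflects other birational models, on which the transform of $H$ may fail to be Cartier or nef.

\section{Preliminaries}

The ground field is algebraically closed of characteristic zero, and all varieties have positive dimension. Weil divisors have integer coefficients.

\subsection{Depth}

For a coherent sheaf $\cF$ on a variety $X$ and a nonempty closed subset $Z\subset X$, we set
\[
\depth_Z\cF:=\inf_{x\in Z}\depth\cF_x,
\]
where $x$ runs over all scheme-theoretic points of $Z$. This is also the least $i$ for which the local cohomology sheaf $\cH^i_Z(\cF)$ is nonzero \cite[Theorem~3.8]{Har67}. The codimension of a closed subset is the minimum of the codimensions of its irreducible components. If $\cF$ is Cohen--Macaulay with support $X$, then $\depth_Z\cF=\codim(Z,X)$.

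\begin{example}\label{eg:cone}
Let $X$ be a normal projective variety and $H$ an ample Cartier divisor. Consider the cone
\[
C=\Spec\bigoplus_{k\ge0}H^0(X,\cO_X(kH))
\]
with vertex $v$. The open set $C\setminus\{v\}$ is a $\mathbb G_m$-torsor over $X$. A Weil divisor $D$ on $X$ therefore determines a Weil divisor $D_C$ on $C$, and $\cO_C(D_C)$ is the pullback of $\cO_X(D)$ away from $v$. As $C$ is affine, for $i\ge1$ we have
\begin{equation}\label{eq:cone}
H^{i+1}_v(C,\cO_C(D_C))\cong H^i(C\setminus\{v\},\cO_C(D_C))\cong\bigoplus_{k\in\ZZ}H^i(X,\cO_X(D+kH)).
\end{equation}
\end{example}

\subsection{Pairs and thresholds}

A \emph{pair} $(X,\Delta)$ consists of a normal variety and an effective $\QQ$-divisor such that $K_X+\Delta$ is $\QQ$-Cartier. We write $a_G(X,\Delta)$ for the log discrepancy of a prime divisor $G$ over $X$. The pair is \emph{klt} if all log discrepancies are positive. We use the following form of Kawamata--Viehweg vanishing \cite[Theorem~1-2-5 and Remark~1-2-6]{KMM87}.

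\begin{theorem}\label{t:KV}
Let $(Y,\Delta_Y)$ be a klt pair, $\pi\colon Y\to X$ a projective birational morphism, and $L$ a $\QQ$-Cartier Weil divisor on $Y$ such that $L-(K_Y+\Delta_Y)$ is $\pi$-nef. Then $R^i\pi_*\cO_Y(L)=0$ for all $i>0$.
\end{theorem}

Let $Z\subsetneq X$ be a nonempty closed subset. An \emph{antinef divisor over $Z$} is an effective Cartier divisor $E$ on a normal variety $W$, equipped with a projective birational morphism $g\colon W\to X$, such that
\[
\Supp E=g^{-1}(Z)\qquad\text{and}\qquad -E\ \text{ is $g$-nef}.
\]
It is essential that $E$ be Cartier and not only $\QQ$-Cartier. Its \emph{log canonical threshold} is
\[
\lct(X,\Delta;E):=\inf_G\frac{a_G(X,\Delta)}{\ord_G(E)},
\]
where $G$ runs over the prime divisors over $X$ with $\ord_G(E)>0$. Pulling $E$ back to a higher model preserves both the defining conditions and the threshold.

\begin{example}\label{eg:ideal}
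Let $\fa$ be an ideal with zero locus $Z$. On the normalized blow-up $W$ of $\fa$ we have $\fa\cdot\cO_W=\cO_W(-E)$, where $E$ is an antinef divisor over $Z$, and $\lct(X,\Delta;E)=\lct(X,\Delta;\fa)$.
\end{example}

\begin{example}\label{eg:cone-lct}
In Example~\ref{eg:cone}, suppose that $(X,\Delta)$ is klt and $-(K_X+\Delta)\sim_\QQ sH$ with $s>0$. Let $W$ be the total space of $\cO_X(-H)$, let $g\colon W\to C$ be the contraction of the zero section $E$, and let $\Delta_W$ be the pullback of $\Delta$. Then $E$ is an antinef divisor over $\{v\}$. By \cite[Section~3.1]{Kol13}, the pair $(C,\Delta_C)$ is klt and
\[
K_W+\Delta_W+(1-s)E=g^*(K_C+\Delta_C).
\]
Locally over $X$, the pair $(W,\Delta_W+E)$ is the product of $(X,\Delta)$ and $(\mathbb A^1,0)$, so it is log canonical. Hence
\[
a_G(C,\Delta_C)=a_G(W,\Delta_W+E)+s\ord_G(E)\ge s\ord_G(E)
\]
for every $G$, with equality for $G=E$. Thus $\lct(C,\Delta_C;E)=s$.
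\end{example}

\subsection{Small modifications}

A \emph{small modification} of $X$ is a projective birational morphism $\pi\colon Y\to X$, with $Y$ normal, that contracts no divisor. The identity is allowed. We denote strict transforms by a subscript $Y$. If $(X,\Delta)$ is a pair, then $K_Y+\Delta_Y=\pi^*(K_X+\Delta)$, so $(X,\Delta)$ and $(Y,\Delta_Y)$ have the same log discrepancies. The next lemma is a well-known consequence of \cite{BCHM10}.

\begin{lemma}\label{l:small}
Let $(X,\Delta)$ be a klt pair with $X$ affine, and let $D$ be a Weil divisor on $X$. Then there is a small modification $\pi\colon Y\to X$ such that $D_Y$ is $\QQ$-Cartier and $\pi$-ample. It is an isomorphism over the locus where $D$ is $\QQ$-Cartier.
\end{lemma}

\begin{proof}
After adding a principal divisor, we may assume that $D$ is effective. Take a small $\QQ$-factorial modification $X'\to X$ \cite[Corollary~1.4.3]{BCHM10}. For a small rational $\epsilon>0$, the pair $(X',\Delta_{X'}+\epsilon D_{X'})$ is klt, and it has a log canonical model $\pi\colon Y\to X$ over $X$ by \cite[Theorem~1.2]{BCHM10}. The map $X'\dashrightarrow Y$ extracts no divisor, so $\pi$ is small. Since $K_Y+\Delta_Y+\epsilon D_Y$ is $\pi$-ample and $K_Y+\Delta_Y$ is a pullback, $D_Y$ is $\QQ$-Cartier and $\pi$-ample. Over the locus where $D$ is $\QQ$-Cartier, $D_Y$ is also a pullback. Hence $\pi$ is finite there, and therefore an isomorphism.
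\end{proof}

\subsection{Colengths of multiplier ideals}

An ideal primary to the maximal ideal of a klt local ring of dimension $c$ has log canonical threshold at most $c$. We need this inequality for antinef divisors, which need not come from ideals. The proof is a local version of the Hilbert polynomial argument of Kobayashi and Ochiai \cite{KO73}. Fujita used a relative version of that argument in \cite{Fuj87}, and the polynomial behavior of colengths of the multiplier ideals of an ideal is studied in \cite{AMNB22,Pan23}.

\begin{lemma}\label{l:colength}
Let $(Y,\Delta_Y)$ be a klt pair, $\Gamma\subsetneq Y$ an irreducible closed subset of codimension $c$, and $E$ an antinef divisor over $\Gamma$. Then $\lct(Y,\Delta_Y;E)\le c$.
\end{lemma}

\begin{proof}
We may assume that $E$ lives on a projective log resolution $g\colon W\to Y$ of $(Y,\Delta_Y)$. Set
\[
A:=\lceil K_W-g^*(K_Y+\Delta_Y)\rceil,\qquad \cJ_k:=g_*\cO_W(A-kE)\quad(k\ge0).
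\]
As the pair is klt, $A$ is effective and exceptional. So $\cJ_0=\cO_Y$, and the $\cJ_k$ form a decreasing sequence of ideals. We can write $A=K_W+B-g^*(K_Y+\Delta_Y)$, where $B$ has simple normal crossing support and coefficients in $[0,1)$. Since $-E$ is $g$-nef, Theorem~\ref{t:KV} gives
\begin{equation}\label{eq:local-van}
R^ig_*\cO_W(A-kE)=0\qquad\text{for all } i>0 \text{ and } k\ge0.
\end{equation}

Let $R$ be the local ring of $Y$ at the generic point of $\Gamma$, and let $E_R=E\times_Y\Spec R$. This scheme is projective over an Artinian quotient of $R$, and its dimension is at most $\dim E-\dim\Gamma=c-1$. Push forward the exact sequence
\[
0\to\cO_W(A-(k+1)E)\to\cO_W(A-kE)\to\cO_E(A-kE)\to0
\]
and localize. By \eqref{eq:local-van}, for every $k\ge0$ we get
\[
\ell(\cJ_kR/\cJ_{k+1}R)=\chi\big(E_R,\cO_{E_R}(A-kE)\big),
\]
where the Euler characteristic is computed using lengths over $R$. By Snapper's theorem, the right-hand side is a polynomial in $k$ of degree at most $c-1$. Summing, we find a polynomial $P$ of degree at most $c$ such that
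\[
P(k)=\ell(R/\cJ_kR)\qquad\text{for every integer }k\ge0.
\]
Some component of $E$ dominates $\Gamma$, and for large $k$ its coefficient in $A-kE$ is negative. Hence $\cJ_kR\ne R$ for large $k$, and $P$ is not the zero polynomial.

Suppose that $\lct(Y,\Delta_Y;E)>c$. A component $G$ of $E$ appears in $A-kE$ with coefficient
\[
\lceil a_G(Y,\Delta_Y)\rceil-1-k\ord_G(E).
\]
This is nonnegative for $0\le k\le c$, because $a_G(Y,\Delta_Y)$ is strictly larger than the integer $c\ord_G(E)$. For these $k$, the divisor $A-kE$ is effective and $\cJ_k=\cO_Y$. Thus $P$ vanishes at the $c+1$ points $0,\dots,c$, a contradiction.
\end{proof}

\section{Depth of divisorial sheaves}

We begin by transferring Theorem~\ref{t:CM} from a small modification, on which $D$ becomes $\QQ$-Cartier, down to $X$. The loss of depth is measured by the fibers.

\begin{proposition}\label{p:depth}
Let $(X,\Delta)$ be a klt pair, $Z\subsetneq X$ a nonempty closed subset, and $D$ a Weil divisor. Let $\pi\colon Y\to X$ be a small modification such that $D_Y$ is $\QQ$-Cartier and $\pi$-ample. Then for every integer $k\ge1$ we have
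\[
\depth_Z\cO_X(kD)\ge\codim(\pi^{-1}(Z),Y),
\]
and equality holds if $k$ is sufficiently large and divisible.
\end{proposition}

\begin{proof}
Set $F=\pi^{-1}(Z)$ and $c=\codim(F,Y)$. Since $\pi$ is small, $\pi_*\cO_Y(kD_Y)=\cO_X(kD)$. The pair $(Y,\Delta_Y)$ is klt and $kD_Y-(K_Y+\Delta_Y)$ is $\pi$-ample, so the higher direct images of $\cO_Y(kD_Y)$ vanish by Theorem~\ref{t:KV}. The isomorphism of derived functors $R\underline\Gamma_Z\circ R\pi_*\cong R\pi_*\circ R\underline\Gamma_F$ then yields a spectral sequence
\[
R^p\pi_*\,\cH^q_F(\cO_Y(kD_Y))\ \Longrightarrow\ \cH^{p+q}_Z(\cO_X(kD)).
\]
By Theorem~\ref{t:CM}, the sheaf $\cO_Y(kD_Y)$ is Cohen--Macaulay, so the terms with $q<c$ are zero. It follows that $\cH^i_Z(\cO_X(kD))=0$ for $i<c$, which is the inequality, and that
\[
\cH^c_Z(\cO_X(kD))\cong\pi_*\cH^c_F(\cO_Y(kD_Y)).
\]

The quasi-coherent sheaf $\cH^c_F(\cO_Y)$ is nonzero, so it contains a nonzero coherent subsheaf $\cF$. If $kD_Y$ is Cartier, then $\cH^c_F(\cO_Y(kD_Y))$ contains $\cF\otimes\cO_Y(kD_Y)$. By relative ampleness, the direct image of this sheaf is nonzero for large $k$. This proves the last assertion.
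\end{proof}

\begin{proposition}\label{p:codim}
Let $(X,\Delta)$ be a klt pair, $Z\subsetneq X$ a nonempty closed subset, and $E$ an antinef divisor over $Z$. Then every small modification $\pi\colon Y\to X$ satisfies
\[
\codim(\pi^{-1}(Z),Y)\ge\lct(X,\Delta;E).
\]
\end{proposition}

\begin{proof}
We may assume that the model $W$ carrying $E$ dominates $Y$. A curve contracted by $W\to Y$ is also contracted by $W\to X$, so $-E$ is nef over $Y$. Let $\Gamma$ be an irreducible component of $\pi^{-1}(Z)$, and let $Y^\circ\subset Y$ be the complement of the other components. The restriction $E^\circ$ of $E$ over $Y^\circ$ is an antinef divisor over $\Gamma\cap Y^\circ$. Since $\pi$ does not change log discrepancies, Lemma~\ref{l:colength} gives
\[
\lct(X,\Delta;E)\le\lct(Y^\circ,\Delta_Y|_{Y^\circ};E^\circ)\le\codim(\Gamma,Y).\qedhere
\]
\end{proof}

Together, the two propositions give the following more precise form of Theorem~\ref{t:local}.

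\begin{theorem}\label{t:precise}
Let $(X,\Delta)$ be a klt pair with $X$ affine, $Z\subsetneq X$ a nonempty closed subset, and $E$ an antinef divisor over $Z$. Then
\[
\min_D\ \depth_Z\cO_X(D)=\min_{\pi\colon Y\to X}\codim(\pi^{-1}(Z),Y)\ \ge\ \lct(X,\Delta;E),
\]
where $D$ runs over all Weil divisors on $X$ and $\pi$ over all small modifications.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:small} and the inequality in Proposition~\ref{p:depth}, the first minimum is at least the second. Conversely, given $\pi$, let $D$ be the pushforward of a $\pi$-ample Cartier divisor. By Proposition~\ref{p:depth}, some multiple $kD$ satisfies $\depth_Z\cO_X(kD)=\codim(\pi^{-1}(Z),Y)$. So the two minima agree. The last inequality is Proposition~\ref{p:codim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:local}]
Replacing $X$ with an affine neighborhood of $x$ does not decrease the threshold. Now apply Theorem~\ref{t:precise} to the antinef divisor of Example~\ref{eg:ideal}.
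\end{proof}

The next examples show that the bound is attained. In the first two, $C$ is the cone over a smooth variety whose section ring is generated in degree one. The blow-up of $\fm_v$ is then the morphism $g$ of Example~\ref{eg:cone-lct}, so $\lct(C;\fm_v)=s$.

\begin{example}\label{eg:two}
Let $C$ be the cone over $\PP^1\times\PP^{2b-1}$ with respect to $\cO(1,b)$, where $b\ge1$. Here $s=2$, and the vertex is an isolated Gorenstein terminal singularity of dimension $2b+1$. Since $H^1(\cO(-2,0))\ne0$, formula \eqref{eq:cone} shows that the corresponding divisorial sheaf on $C$ has depth $2$ at $v$.
\end{example}

\begin{example}\label{eg:Segre}
Let $C$ be the cone over the Segre embedding of $\PP^{r-1}\times\PP^{r-1}$, where $r\ge2$. Then $\lct(C;\fm_v)=r$. Since $H^{r-1}(\cO(-r,0))\ne0$, there is a divisorial sheaf of depth exactly $r$ at $v$.
\end{example}

\begin{example}\label{eg:det}
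Let $C\subset\mathbb A^{d^2}$ be the variety of singular $d\times d$ matrices, where $d\ge2$. Pairs consisting of a matrix and a line in its kernel form a small resolution of $C$, whose fiber over the origin is $\PP^{d-1}$. In particular, $C$ is klt. It is the cone over a Fano hypersurface of index $d^2-d$, so $\lct(C;\fm_0)=d^2-d$ by Example~\ref{eg:cone-lct}. This is also the codimension of the fiber, so equality holds in Theorem~\ref{t:precise}.
\end{example}

\begin{remark}\label{r:mld}
For a closed point $x$ of a klt pair we have $\lct(X,\Delta;\fm_x)\le\mld_x(X,\Delta)$. One may therefore ask whether
\begin{equation}\label{eq:mld}
\depth\cO_X(D)_x\ge\mld_x(X,\Delta)
\end{equation}
for every Weil divisor $D$. For $D=0$, this is Shokurov's conjecture that the minimal log discrepancy is at most the dimension (see \cite{Amb99}).

Conversely, suppose that the conjecture holds for klt pairs of dimension at most $k$. By taking general hyperplane sections, it then holds at the generic point of every subvariety of codimension at most $k$. Assume that $X$ is affine, let $\pi\colon Y\to X$ be as in Lemma~\ref{l:small}, and let $\Gamma$ be a component of $\pi^{-1}(x)$ of codimension $c\le k$. Every divisor with center $\Gamma$ on $Y$ has center $x$ on $X$, so $\mld_x(X,\Delta)\le c$. Proposition~\ref{p:depth} now gives
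\[
\depth\cO_X(D)_x\ge\min\{\mld_x(X,\Delta),\,k+1\}.
\]
Thus \eqref{eq:mld}, taken in all dimensions, is equivalent to the conjecture for klt pairs. As the conjecture is known for $k=3$ \cite{Amb99}, the inequality \eqref{eq:mld} holds whenever $\mld_x(X,\Delta)\le4$. The idea that minimal log discrepancies should control the exceptional loci of small contractions is due to Shokurov \cite{Sho02}.
\end{remark}

\section{Vanishing on Fano varieties}

We now apply the local theory to cones. If $H$ has base points, then the maximal ideal of the vertex does not generate the ideal of the zero section in Example~\ref{eg:cone-lct}. This is why we use Theorem~\ref{t:precise} rather than Theorem~\ref{t:local}.

\begin{proof}[Proof of Theorem~\ref{t:global}]
Set $N=-(K_X+\Delta)-(r-1)H$. As $N$ is big, we can write $N\sim_\QQ A+B$ with $A$ ample and $B$ effective. Fix a rational number $0<t<1$ such that $(X,\Delta+tB)$ is klt. Since $N$ is nef, the divisor $(1-t)N+tA-\epsilon H$ is ample for a small rational $\epsilon>0$. By Bertini's theorem, it is $\QQ$-linearly equivalent to an effective $\QQ$-divisor $B'$ such that $(X,\Delta')$ is klt, where $\Delta'=\Delta+tB+B'$. By construction,
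\[
-(K_X+\Delta')\sim_\QQ(r-1+\epsilon)H.
\]

Let $C$ be the cone over $X$ with respect to $H$. By Example~\ref{eg:cone-lct}, the pair $(C,\Delta'_C)$ is klt and there is an antinef divisor over the vertex $v$ with threshold $r-1+\epsilon$. Since the depth is an integer, Theorem~\ref{t:precise} gives
\[
\depth\cO_C(D_C)_v\ge r.
\]
Hence $H^{i+1}_v(C,\cO_C(D_C))=0$ for $i<r-1$. For $i\ge1$, this group contains $H^i(X,\cO_X(D))$ as a direct summand by \eqref{eq:cone}, and the theorem follows.
\end{proof}

The theorem implies a B\'ezout-type property. The divisors in the statement are not assumed to be $\QQ$-Cartier, so their intersection number need not be defined.

\begin{corollary}\label{c:Bezout}
In the setting of Theorem~\ref{t:global}, any nonzero effective Weil divisors $D_1,\dots,D_k$ on $X$ with $1\le k\le r-1$ have a point in common.
\end{corollary}

\begin{proof}
For $I\subset\{1,\dots,k\}$, put $D_I=\sum_{i\in I}D_i$, and let $\mathcal K_p=\bigoplus_{|I|=p}\cO_X(-D_I)$. The natural inclusions, taken with the Koszul signs, define a complex
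\[
0\to\mathcal K_k\to\dots\to\mathcal K_1\to\mathcal K_0=\cO_X\to0.
\]
Near a point outside $D_j$, this complex is the mapping cone of an isomorphism, and so it is exact there.

Suppose that the divisors have no common point. Then the complex is exact everywhere. Theorem~\ref{t:global} gives $H^{p-1}(X,\mathcal K_p)=0$ for $2\le p\le k$. Breaking the complex into short exact sequences, we see that $H^0(X,\mathcal K_1)\to H^0(X,\cO_X)$ is surjective. This is impossible, because $H^0(X,\cO_X(-D_i))=0$ for every $i$.
\end{proof}

\begin{remark}
Neither range can be enlarged. For $r\ge2$, the Fano manifold $\PP^{r-1}\times\PP^{r-1}$ has index $r$ and satisfies $H^{r-1}(\cO(-r,0))\ne0$. The pullbacks of the $r$ coordinate hyperplanes of the first factor have no point in common.
\end{remark}

\end{document}
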